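\documentclass[11pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\begin{document}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\textnormal{Var}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sn}{\mathcal{S}_{n}}

\title{\bf Solving the supersaturation problem for the $t$-derangement graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For fixed $t$ and large $n$, we determine for every $m$ the least number of pairs agreeing in fewer than $t$ places among $m$ permutations of $n$ points. The first $m$ permutations in lexicographic order attain the minimum. This extends the Erd\H{o}s--Ko--Rado theorem of Ellis, Friedgut and Pilpel to families of every size. For $t=1$ it gives the sparsest induced subgraphs of the derangement graph of all orders, which were previously known only for orders close to certain multiples of $(n-1)!$.
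\end{abstract}

\bigskip\noindent
{\sc keywords:} Cayley graphs, symmetric group, derangement graph, intersecting families, supersaturation\newline
\noindent
{\sc \small 2020 MSC: 05D05, 05C35, 05C50}

\section{Introduction}

Let $\Sn$ be the symmetric group on $[n]=\{1,\ldots,n\}$. We identify $\sigma\in\Sn$ with its set of {\em cells} $(i,\sigma(i))$, so that $|\sigma\cap\tau|$ counts the places where $\sigma$ and $\tau$ agree. For $1\le t\le n$, the {\em $t$-derangement graph} $\Gamma_{n,t}$ has vertex set $\Sn$, with $\sigma$ and $\tau$ adjacent when $|\sigma\cap\tau|<t$. Its independent sets are the {\em $t$-intersecting families}. The graph $\Gamma_{n,1}$ is the derangement graph, and its degree is the derangement number $D_{n}$.

The graph $\Gamma_{n,t}$ is a Cayley graph generated by a union of conjugacy classes, so its spectrum is described by the irreducible characters $\chi_{\lambda}$ of $\Sn$.

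\begin{thm}[\cite{Babai, DS}]\label{cayley}
For each partition $\lambda$ of $n$, the adjacency operator of $\Gamma_{n,t}$ acts on the $\chi_{\lambda}$-isotypic component of $\mathbb{R}^{\Sn}$ as the scalar
\[ \eta_{\lambda}=\frac{1}{\chi_{\lambda}(1)}\sum_{\sigma}\chi_{\lambda}(\sigma), \]
the sum being over the permutations with fewer than $t$ fixed points.
\end{thm}

For $t=1$ these numbers are well understood. Renteln \cite{Renteln} found the smallest one, Ku and Wales \cite{Ku-Wales} found their signs, Ku and Wong \cite{Ku-Wong} compared their absolute values in the dominance order, and Lindzey \cite{Lindzey} gave closed formulas. A principal reason for studying them is that they limit how few edges a set of vertices can span. The best known result of this kind is due to Frankl and Deza \cite{FD} for $t=1$, and to Ellis, Friedgut and Pilpel in general.

\begin{thm}[\cite{EFP}]\label{EFP}
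If $n$ is sufficiently large in terms of $t$, then a $t$-intersecting family in $\Sn$ has at most $(n-t)!$ members.
\end{thm}

Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS} extended this to $t\le cn$. Recently Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} found the independence number of $\Gamma_{n,t}$ for all $t$ when $n$ is large.

These theorems say which sizes allow no edges at all. The {\em supersaturation problem} asks for the least number of edges at every size. For $A\subseteq\Sn$, let $e(A)$ be the number of edges of $\Gamma_{n,t}$ inside $A$. Let $L(m)$ consist of the first $m$ permutations in the lexicographic order of the words $\sigma(1)\sigma(2)\cdots\sigma(n)$, and put
\[ \ell(m)=e(L(m)). \]
When $t=1$ and $|A|$ is a multiple of $(n-1)!$, the smallest eigenvalue gives $e(A)\ge\ell(|A|)$. The closest earlier work, by Balogh, Das, Liu, Sharifzadeh and Tran, treats sizes near some of these multiples.

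\begin{thm}[\cite{BDLST}]\label{BDLST}
There is a constant $c>0$ with the following property. If $t=1$ and $|A|=(k+\varepsilon)(n-1)!$, where $k\le c\sqrt{n}$ is a positive integer and $|\varepsilon|\le ck^{-3}$, then $e(A)\ge\ell(|A|)$.
\end{thm}

We know of no exact result for the other sizes, nor of one for $t\ge2$ outside the range where the minimum is zero. Our main result covers all sizes and every fixed $t$.

\begin{thm}\label{main}
For every $t\ge1$ there is an $n_{0}(t)$ such that, for all $n\ge n_{0}(t)$ and all $A\subseteq\Sn$,
\[ e(A)\ge\ell(|A|). \]
\end{thm}

The number $\ell(m)$ is given by a simple recurrence (Lemma \ref{lex}). Its first range already contains Theorem \ref{EFP}, and for $t=1$ this range includes every size.

\begin{cor}\label{first}
Let $n\ge n_{0}(t)$ and $|A|=k(n-t)!+r\le(n-t+1)!$, where $0\le r<(n-t)!$. Then
\[ e(A)\ge\left(\binom{k}{2}(n-t)!+kr\right)\frac{D_{n-t+1}}{n-t}, \]
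and this is best possible.
\end{cor}

The same family $L(m)$ is optimal for each threshold, so it is also optimal for weighted counts.

\begin{cor}\label{weights}
Let $w:\{0,1,2,\ldots\}\to\mathbb{R}$ be non-increasing, and constant from $t$ onwards. If $n$ is sufficiently large in terms of $t$, then $L(m)$ minimizes $\sum_{\sigma,\tau\in A}w(|\sigma\cap\tau|)$ among all families $A$ of size $m$.
\end{cor}

\begin{proof}
Up to an additive constant, $w$ is a non-negative combination of the indicator functions of $\{0,\ldots,s-1\}$ for $1\le s\le t$. Apply Theorem \ref{main} to each $s$.
\end{proof}

We do not obtain an explicit value of $n_{0}(t)$. Some restriction is necessary: for $n=2t\ge8$, the permutations fixing at least $t+1$ points of $[t+2]$ form a $t$-intersecting family with more than $(n-t)!$ members.

The proof extends the edge count to a quadratic function on integer-valued functions, which changes in a known way when a coset is added or subtracted. Subtracting cosets from an optimal family leaves a remainder that lies essentially in one coset, and this remainder is treated by induction. Two tools are adapted from earlier work. Lemma \ref{round} is an integer-valued version of the stability theorems for nearly linear functions of Ellis, Filmus and Friedgut \cite{EFF1, EFF2} and of Filmus \cite{Filmus}. The decomposition in Lemma \ref{poisson} is the spread approximation of Kupavskii and Zakharov \cite{KZ}. We prove both in the form we need.

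In Section 2 we compute $\ell(m)$ and set up the subtraction of cosets. Section 3 uses the eigenvalues to describe nearly optimal families. Section 4 contains lemmas on sparse families and on the remainder, and Theorem \ref{main} is proved in Section 5. Section 6 lists some values of $\ell(m)$.

\section{Cosets and Frames}

Throughout, $t$ is fixed and $n$ tends to infinity along some sequence. Sets and functions depend on $n$, and we assume $n$ is large whenever needed. Implied constants may depend on $t$.

For $f:\Sn\to\mathbb{R}$, write $\Sigma f$ for the sum of its values, $\|f\|_{1}=\Sigma|f|$ and $\|f\|^{2}=\Sigma f^{2}$. Let $\Gamma$ be the adjacency operator of $\Gamma_{n,t}$, and put $e(f)=\frac12\Sigma(f\cdot\Gamma f)$, so that $e(\one_{A})=e(A)$. We also write $\deg_{B}=\Gamma\one_{B}$ and $e(X,B)=\sum_{x\in X}\deg_{B}(x)$.

A {\em $j$-pattern} is a set $P$ of $j$ cells in distinct rows and distinct columns. The corresponding {\em $j$-coset} $S_{P}=\{\sigma:P\subseteq\sigma\}$ has
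\[ N_{j}=(n-j)! \]
members. For $j<t$ it induces a copy of $\Gamma_{n-j,t-j}$. Since $L(m)$ lies in a $j$-coset for $m\le N_{j}$, the function $\ell$ for this smaller graph is the restriction of our $\ell$.

For an integer $u\ge0$ put $\alpha_{u}=1/(\mathrm{e}\,u!)$, and for any integer $u$ put $\beta_{u}=\sum_{0\le i<u}\alpha_{i}$. Thus $\beta_{u}$ is the probability that a Poisson variable of mean $1$ is less than $u$.

\begin{lm}\label{degree}
Let $1\le j\le t$, and let $S=S_{P}$ be a $j$-coset. If $|x\cap P|=i$, then
\[ \deg_{S}(x)=(\beta_{t-i}+o(1))N_{j}. \]
This degree has a single value $a_{j}$ when $i=j$, and a single value $d_{j}$ when $i=j-1$. Put $\gamma_{j}=d_{j}-a_{j}=(\alpha_{t-j}+o(1))N_{j}$. Then
\begin{equation}
\deg_{S}(x)+\gamma_{j}\one_{S}(x)\ge d_{j}, \label{star}
\end{equation}
with equality whenever $i\ge j-1$.
\end{lm}

\begin{proof}
Let $x^{\circ}$ be the set of cells of $x$ that avoid the rows and columns of $P$. For $\sigma\in S$ we have $|\sigma\cap x|=i+|\sigma\cap x^{\circ}|$. If $\sigma$ is uniform in $S$, then the law of $|\sigma\cap x^{\circ}|$ depends only on $|x^{\circ}|$. It tends to the Poisson law of mean $1$, because $|x^{\circ}|\ge n-2j$. We have $|x^{\circ}|=n-j$ if $i=j$, and $|x^{\circ}|=n-j-1$ if $i=j-1$. For $i\le j-2$, inequality (\ref{star}) follows from $\beta_{t-i}>\beta_{t-j+1}$.
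\end{proof}

Put $\phi_{j}(k)=\frac12ka_{j}N_{j}+\binom{k}{2}d_{j}N_{j}$.

\begin{lm}\label{lex}
Let $1\le j\le t$ and $0\le r\le N_{j}$, and let $k$ be an integer. Then
\begin{align}
\ell(kN_{j}+r)&=\phi_{j}(k)+kd_{j}r+\ell(r) &&\textnormal{if $0\le k\le n-j$,}\label{up}\\
\ell(kN_{j}-r)&=\phi_{j}(k)-kd_{j}r+\gamma_{j}r+\ell(r) &&\textnormal{if $1\le k\le n-j+1$.}\label{down}
\end{align}
\end{lm}

\begin{proof}
The family $L(kN_{j})$ is a union of $k$ disjoint $j$-cosets whose patterns share their first $j-1$ cells. It spans $\phi_{j}(k)$ edges. Each of the next $r$ permutations has $kd_{j}$ neighbours in it. Each of its own last $r$ permutations has $(k-1)d_{j}+a_{j}$ neighbours in it. Both sets of $r$ permutations are carried to $L(r)$ by a relabelling of the values.
\end{proof}

Clearly $\ell(r)=0$ for $r\le N_{t}$, and $0\le\ell(r+1)-\ell(r)\le r$ for all $r$. Together with (\ref{up}) at level $j+1$, this gives
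\begin{equation}
\ell(r+1)-\ell(r)=(\beta_{t-j}+o(1))r+O(N_{j+1}) \qquad (0\le j\le t,\ r<N_{j}). \label{slope}
\end{equation}

For $1\le j\le t$ define
\[ Q_{j}(f)=e(f)+\gamma_{j}\sum_{x}\binom{f(x)}{2}. \]
Then $Q_{j}(\one_{A})=e(A)$ and $Q_{j}(-f)=Q_{j}(f)+\gamma_{j}\Sigma f$.

Let $\mathcal{P}$ be a family of $j$-patterns, any two of which share at least $j-1$ cells, and let $U$ be the union of their cosets. Consider an integer combination $F=\sum_{P\in\mathcal{P}}z_{P}\one_{S_{P}}$, and put
\[ \kappa=\sum_{P}z_{P},\qquad \Delta_{F}=\Gamma F+\gamma_{j}F-\kappa d_{j}. \]
By Lemma \ref{degree}, $\Delta_{F}$ vanishes on $U$. We call $F$ a {\em frame} for $A$ if $\Delta_{F}\ge0$ on $A\setminus U$. This holds if $A\subseteq U$, and by (\ref{star}) it also holds if all $z_{P}\ge0$. Adding $\one_{S_{P}}$ to a frame, with $P\in\mathcal{P}$, gives a frame.

\begin{lm}\label{frame}
Let $N_{j}\le|A|<N_{j-1}$, let $F$ be a frame for $A$, and put $g=\one_{A}-F$ and $r=\Sigma g$. Suppose that $|r|<N_{j}$, and that either $r\ge0$ and $Q_{j}(g)\ge\ell(r)$, or $r<0$ and $Q_{j}(-g)\ge\ell(-r)$. Then $e(A)\ge\ell(|A|)$.
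\end{lm}

\begin{proof}
Since $\Delta_{F}$ vanishes on the support of $F$,
\[ Q_{j}(F)=\tfrac12\Sigma\bigl(F(\Gamma F+\gamma_{j}F)\bigr)-\tfrac12\gamma_{j}\Sigma F=\tfrac12\kappa^{2}d_{j}N_{j}-\tfrac12\kappa\gamma_{j}N_{j}=\phi_{j}(\kappa). \]
Outside $U$ we have $g=\one_{A}$, so $\Sigma(g\Delta_{F})\ge0$. Therefore
\[ e(A)=Q_{j}(F)+Q_{j}(g)+\Sigma\bigl(g(\Gamma F+\gamma_{j}F)\bigr)\ge\phi_{j}(\kappa)+\kappa d_{j}r+Q_{j}(g). \]
Now $|A|=\kappa N_{j}+r$. If $r\ge0$, apply (\ref{up}). If $r<0$, use $Q_{j}(g)=Q_{j}(-g)+\gamma_{j}|r|$ and apply (\ref{down}).
\end{proof}

We say that an integer-valued function $g$ is {\em close to} a $j$-coset $S$ if $\|g-\one_{B}\|_{1}=o(N_{j})$ for some $B\subseteq S$. In that case $\one_{S}-g$ is also close to $S$.

\section{An application of the eigenvalues}

For an $n\times n$ matrix $c$, indexed by cells $\omega$, put $h_{c}(\sigma)=\sum_{\omega\in\sigma}c_{\omega}$. Such functions are called {\em linear}. They form the span of the indicator functions of the $1$-cosets $S_{\omega}$, which is the sum of the isotypic components of $(n)$ and $(n-1,1)$. Let $f^{\perp}$ be the component of $f$ orthogonal to the linear functions.

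Suppose that $c$ has zero row and column sums. Then the mean of $h_{c}$ on $S_{\omega}$ is $nc_{\omega}/(n-1)$, and hence $\E h_{c}^{2}=\sum c_{\omega}^{2}/(n-1)$. For general $c$, subtracting row and column means gives $\Var h_{c}\le\sum c_{\omega}^{2}/(n-1)$. It also follows that if $g$ has mean $\bar g$ on $\Sn$ and mean $p_{\omega}$ on $S_{\omega}$, then
\begin{equation}
\|g^{\perp}\|^{2}=\|g\|^{2}-n!\,\bar g^{2}-\frac{n-1}{n}N_{1}\sum_{\omega}(p_{\omega}-\bar g)^{2}. \label{parseval}
\end{equation}

\begin{lm}\label{spectral}
Suppose that $e(A)\le\ell(|A|)+\xi N_{1}^{2}$ with $\xi\ge0$, and let $\theta$ be the fractional part of $|A|/N_{1}$. Then
\[ \|\one_{A}^{\perp}\|^{2}\le\bigl(\theta(1-\theta)+o(1)+O(\xi)\bigr)N_{1}. \]
\end{lm}

\begin{proof}
By Theorem \ref{cayley} and the Cauchy--Schwarz inequality, $|\eta_{\lambda}|\le n!/\chi_{\lambda}(1)$. For $n\ge9$, every $\lambda$ other than $(n)$, $(n-1,1)$, $(2,1^{n-2})$ and $(1^{n})$ has $\chi_{\lambda}(1)\ge n(n-3)/2$ (see \cite{Rasala}), so $\eta_{\lambda}=O(N_{1}/n)$. The characters of $(1^{n})$ and $(2,1^{n-2})$ are $\mathrm{sgn}$ and $\mathrm{sgn}\cdot(\mathrm{fix}-1)$. The signs of the derangements of $s$ points add up to $(-1)^{s-1}(s-1)$, so these two eigenvalues are $O(n^{t})$.

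Thus all eigenvalues of $\Gamma+\gamma_{1}I$ on the orthogonal complement of the linear functions are $(1+o(1))\gamma_{1}$. By Lemma \ref{degree}, this operator sends each $\one_{S_{\omega}}$ to the constant $d_{1}$. Hence, for every $f$,
\[ Q_{1}(f)=\frac{d_{1}(\Sigma f)^{2}}{2N_{1}}-\frac{\gamma_{1}\Sigma f}{2}+(1+o(1))\frac{\gamma_{1}}{2}\|f^{\perp}\|^{2}. \]
Replacing $\one_{L(|A|)}$ by the constant $\theta$ on its one incomplete $1$-coset gives a linear function, so $\|\one_{L(|A|)}^{\perp}\|^{2}\le\theta(1-\theta)N_{1}$. The lemma follows on comparing $A$ with $L(|A|)$, since $\gamma_{1}$ has order $N_{1}$.
\end{proof}

The next lemma says that a dense, nearly optimal subset of a coset has the expected number of neighbours at {\em every} vertex.

\begin{lm}\label{uniform}
Let $1\le j<t$, and let $B$ be a subset of a $j$-coset $S_{P}$ with $e(B)\le\ell(|B|)+o(N_{j}^{2}/n)$. Then, uniformly in $x\in\Sn$,
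\[ \deg_{B}(x)=\beta_{t-|x\cap P|}|B|+o(N_{j}). \]
\end{lm}

\begin{proof}
Identify $S_{P}$ with $\mathcal{S}_{n-j}$. Lemma \ref{spectral} for $\Gamma_{n-j,t-j}$, with $\xi=o(n)$, gives $\|\one_{B}^{\perp}\|^{2}=o(N_{j})$. Put $\rho=|B|/N_{j}$.

Choose $y\in S_{P}$ containing all cells of $x$ that avoid the rows and columns of $P$. For $\sigma$ uniform in $S_{P}$, let $Y=|\sigma\cap y|-j$. Then $|\sigma\cap x|=|x\cap P|+Y$ with probability $1-O(1/n)$.

Make the identification so that $y$ is the identity, and thus $Y$ is the number of fixed points. Averaging the linear part of $\one_{B}$ over conjugation gives $\rho+s(Y-1)$ for some real $s$. For each fixed $a$ we have $\Pr(Y=a)\to\alpha_{a}>0$, and so
\[ \Pr(\sigma\in B\mid Y=a)=\rho+s(a-1)+o(1). \]
The left side lies in $[0,1]$, and $a$ can be arbitrarily large. Therefore $s=o(1)$. Summing over $a<t-|x\cap P|$ proves the lemma.
\end{proof}

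For a matrix $c$, put
\[ M(i,i';a,a')=c_{ia}+c_{i'a'}-c_{ia'}-c_{i'a}. \]
Choose $\sigma\in\Sn$ and, independently, $\lfloor n/2\rfloor$ disjoint ordered pairs of rows $(i_{p},i'_{p})$, all uniformly at random. Let $M_{p}=M(i_{p},i'_{p};\sigma(i_{p}),\sigma(i'_{p}))$. We use two facts about these variables.
\begin{itemize}
\item[(i)] Condition on the pairs and on the sets $\{\sigma(i_{p}),\sigma(i'_{p})\}$. Then the $M_{p}$ have fixed absolute values and independent uniform signs, and $h_{c}(\sigma)-\frac12\sum_{p}M_{p}$ is constant.
\item[(ii)] If $p\ne q$ and $\psi\ge0$, then $\E\,\psi(M_{p})\psi(M_{q})\le2(\E\,\psi(M_{1}))^{2}$. This is because two independent choices of $(i,i';a,a')$ are disjoint with probability $1-o(1)$.
\end{itemize}

\begin{lm}\label{fourth}
We have $\E(h_{c}-\E h_{c})^{4}=O\bigl(n^{-1}\sum c_{\omega}^{4}+n^{-2}(\sum c_{\omega}^{2})^{2}\bigr)$.
\end{lm}

\begin{proof}
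Direct summation gives $\sum_{i<i'}M(i,i';\sigma(i),\sigma(i'))=n(h_{c}(\sigma)-\E h_{c})$. Each pair of rows is chosen with the same probability, which is at least $1/n$. Hence $|h_{c}(\sigma)-\E h_{c}|\le|\E(\sum_{p}M_{p}\mid\sigma)|$. By Jensen's inequality, (i) and (ii), the fourth moment is at most
\[ 3\,\E\Bigl(\sum_{p}M_{p}^{2}\Bigr)^{2}=O\bigl(n\,\E M_{1}^{4}+n^{2}(\E M_{1}^{2})^{2}\bigr). \]
Finally, $\E M_{1}^{s}=O(n^{-2}\sum c_{\omega}^{s})$ for $s=2,4$.
\end{proof}

\begin{lm}\label{round}
Let $f$ be integer-valued with $\|f^{\perp}\|^{2}=O(N_{1})$. There are an integer matrix $z$ and an integer $z_{0}$ such that
\[ \|f-h_{z}-z_{0}\|^{2}=O(N_{1})\qquad\textnormal{and}\qquad\sum z_{\omega}^{2}=O(n\Var f). \]
\end{lm}

\begin{proof}
Write $f-f^{\perp}=h_{c}$. Let $\langle y\rangle$ denote the distance from $y$ to the nearest integer, and put $X=\sum_{p}\langle M_{p}\rangle^{2}$. Since $f$ is integer-valued and $\E(f^{\perp})^{2}=O(1/n)$, fact (i) gives
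\[ 1-O(1/n)\le\E\cos(2\pi h_{c})\le\E\prod_{p}|\cos(\pi M_{p})|\le\E\exp(-X). \]
So $\E\frac{X}{1+X}=O(1/n)$. By (ii), $\E X^{2}\le\E X+2(\E X)^{2}$. The Cauchy--Schwarz inequality now yields
\[ (\E X)^{2}\le\E\frac{X}{1+X}\cdot\E X(1+X)=O(1/n)\bigl(\E X+(\E X)^{2}\bigr). \]
Thus $\E X=O(1/n)$, that is, $\E\langle M_{1}\rangle^{2}=O(n^{-2})$. Subtracting row and column means from $c$ does not change $M$, so we also have $\E M_{1}^{2}=O(n^{-1}\Var f)$.

By Markov's inequality, we can fix $(i',a')$ so that the matrix $c'_{ia}=M(i,i';a,a')$ satisfies $\sum\langle c'_{\omega}\rangle^{2}=O(1)$ and $\sum(c'_{\omega})^{2}=O(n\Var f)$. Let $z_{\omega}$ be an integer nearest to $c'_{\omega}$, so that $|z_{\omega}|\le2|c'_{\omega}|$.

The function $h_{c'}-h_{c}$ is constant and $\Var h_{c'-z}=O(1/n)$. Hence the integer-valued function $f-h_{z}$ has variance $O(1/n)$. Take $z_{0}$ to be an integer nearest to its mean.
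\end{proof}

\begin{prop}\label{dense}
Suppose that $e(A)\le\ell(|A|)+o(N_{1}^{2})$. Then $\one_{A}=F+g$, where $F$ is an integer combination of indicator functions of $1$-cosets and $g$ is close to a $1$-coset. If $|A|=o(n!)$, the coefficients of $F$ can be taken to be non-negative.
\end{prop}

\begin{proof}
Let $\theta$ be the distance from $|A|/N_{1}$ to the nearest integer. A constant integer function is an integer combination of indicator functions of $1$-cosets. So Lemmas \ref{spectral} and \ref{round} give $\one_{A}=F+g$ with
\begin{equation}
\|g\|^{2}=O(N_{1}),\qquad\|g^{\perp}\|^{2}\le(\theta(1-\theta)+o(1))N_{1}. \label{start}
\end{equation}
As $g$ is integer-valued, $\|g\|_{1}\le\|g\|^{2}$, and so $\bar g=O(1/n)$. By (\ref{parseval}), $\sum(p_{\omega}-\bar g)^{2}=O(1)$.

For each $\omega$, transfer from $g$ to $F$ the multiple of $\one_{S_{\omega}}$ given by an integer nearest to $p_{\omega}$. The absolute values of these integers have sum $O(1)$. Therefore (\ref{start}) is preserved, and afterwards
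\[ p^{*}:=\max_{\omega}|p_{\omega}|\le\tfrac12+o(1). \]

Let $H$ be the set of cells with $|p_{\omega}-\bar g|>n^{-1/10}$, so that $|H|=O(n^{1/5})$. Put $c_{\omega}=p_{\omega}-\bar g$ for $\omega\notin H$, and $c_{\omega}=0$ for $\omega\in H$. By H\"older's inequality, the bound $|g|^{4/3}\le g^{2}$ and Lemma \ref{fourth},
\[ \frac1n\sum c_{\omega}^{2}=\E\bigl(g(h_{c}-\E h_{c})\bigr)\le(\E g^{2})^{3/4}\bigl(\E(h_{c}-\E h_{c})^{4}\bigr)^{1/4}=O(n^{-3/4}\cdot n^{-3/10}). \]
Hence $\sum c_{\omega}^{2}=o(1)$.

Put $\mu=\|g\|_{1}/N_{1}$ and $\nu=\|g\|^{2}/N_{1}$, so that $\nu\ge\mu\ge p^{*}$. Since $\Sigma g\equiv|A|\pmod{N_{1}}$, we also have $\mu\ge\theta$. If $b(x)=|x\cap H|$, then $\Sigma\,b(b-1)\le|H|^{2}N_{2}=o(N_{1})$. Therefore
\[ N_{1}\sum_{\omega\in H}|p_{\omega}|\le\Sigma(|g|\,b)\le\|g\|_{1}+\|g\|\bigl(\Sigma\,b(b-1)\bigr)^{1/2}=(\mu+o(1))N_{1}. \]
Substituting into (\ref{parseval}) and (\ref{start}), we obtain
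\[ \nu-p^{*}\mu\le\theta(1-\theta)+o(1). \]
In particular $\mu\le\frac12+o(1)$, which implies $\theta(1-\theta)\le\mu(1-\mu)+o(1)$. Thus
\[ (\nu-\mu)+\mu(\mu-p^{*})=o(1), \]
and so $\nu-\mu=o(1)$ and $\mu-p^{*}=o(1)$.

Let $S=S_{\omega}$, where $|p_{\omega}|=p^{*}$. The two estimates say that, apart from a total of $o(N_{1})$, the mass of $g$ lies in $S$, has one sign, and comes from values of modulus $1$. So $g$ or $-g$ is close to $S$. In the second case, replace $F$ by $F-\one_{S}$ and $g$ by $g+\one_{S}$. This proves the first assertion.

Now suppose that $|A|=o(n!)$. In Lemma \ref{round} we then have $\sum|z_{\omega}|=o(n)$. Each of $\one_{A}$, $h_{z}$ and $\one_{A}-h_{z}-z_{0}$ vanishes with probability $1-o(1)$, so $z_{0}=0$. Hence the absolute values of the coefficients of our final $F$ have sum $o(n)$.

If the coefficient of some $S_{\omega}$ is $-s<0$, then $F$ has mean $-s+o(1)$ on $S_{\omega}$, so $g$ has mean at least $s-o(1)$ there. As $g$ is close to $S$, this forces $S_{\omega}=S$, $s=1$ and $\|g-\one_{S}\|_{1}=o(N_{1})$. Replacing $F$ by $F+\one_{S}$ and $g$ by $g-\one_{S}$ removes this negative coefficient, which was the only one.
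\end{proof}

\section{Some preliminary lemmas}

Call a subset of $\Sn$ {\em large} if it has at least $n^{-t-2}n!$ members. A set that is not large has at most $N_{j}/n^{2}$ members, for every $j\le t$.

\begin{lm}\label{poisson}
For every large set $B$ there is a set $H$ of at most $n^{1/(2t+2)}$ cells with the following property. If $X$ is large, and $\sigma\in X$ and $\tau\in B$ are independent and uniform, then
\[ \frac{e(X,B)}{|X||B|}\ge\E\,\beta_{t-|\sigma\cap\tau\cap H|}-o(1). \]
\end{lm}

\begin{proof}
Put $\delta=1/\log n$. We split $B$ into pieces as follows. While the remaining set $B'$ has at least $|B|/n$ members, choose a pattern $P$ that maximizes
\[ \frac{|B'\cap S_{P}|}{(1+\delta)^{|P|}N_{|P|}}. \]
Remove the piece $B'\cap S_{P}$, and call $P$ the {\em core} of each of its members. The leftover permutations get the empty core. Comparison with the empty pattern gives $(1+\delta)^{|P|}\le n^{t+3}$, so $|P|\le\log^{3}n$.

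Fix $i$. By maximality, a uniform member of the piece contains a given $i$-pattern disjoint from $P$ with probability at most $w$, where $w=(1+o(1))n^{-i}$ does not depend on the piece. Split $X$ in the same way.

Take $\sigma$ and $\tau$ uniformly from two pieces, with cores $P$ and $P'$. Let $Y$ be the number of their common cells outside $P\cup P'$. There are $(1+o(1))n^{2i}/i!$ patterns $R$ of size $i$ that are disjoint from $P\cup P'$. The probabilities $q_{R}=\Pr(R\subseteq\sigma)$ and $q'_{R}=\Pr(R\subseteq\tau)$ each add up to $(1+o(1))n^{i}/i!$ over these $R$. Since
\[ w(q_{R}+q'_{R})-w^{2}\le q_{R}q'_{R}\le wq_{R}, \]
we get $\E\binom{Y}{i}=1/i!+o(1)$. So $Y$ is asymptotically Poisson with mean $1$, uniformly over the pieces.

The probability that some cell in exactly one of the two cores is common to $\sigma$ and $\tau$ is $O(n^{-1}\log^{3}n)$. Thus $\sigma$ and $\tau$ are adjacent with probability $\beta_{t-|P\cap P'|}+o(1)$.

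Let $H$ be the set of cells that lie in the core of a uniform $\tau\in B$ with probability more than $n^{-1/(4t+4)}$. Then $|H|\le n^{1/(4t+4)}\log^{3}n$. For uniform $\sigma\in X$, the two cores share a cell outside $H$ with probability at most $n^{-1/(4t+4)}\log^{3}n$. Otherwise their intersection is contained in $\sigma\cap\tau\cap H$. The lemma follows by averaging over the pieces.
\end{proof}

\begin{lm}\label{bulk}
Let $B\subseteq S_{P}$ be large, and suppose that each cell outside $P$ lies in only $o(|B|)$ members of $B$, uniformly over the cells. Let $X$ be a large set whose members each contain at most $i$ cells of $P$. Then
\[ e(X,B)\ge(\beta_{t-i}-o(1))|X||B|. \]
\end{lm}

\begin{proof}
Take $H$ from Lemma \ref{poisson} and put $s=2t+5$. At most $n^{s/2}(n-s)!=o(|X|)$ permutations contain $s$ or more cells of $H$. For any other $\sigma\in X$, a uniform $\tau\in B$ avoids $(\sigma\cap H)\setminus P$ with probability $1-o(1)$. When it does, $|\sigma\cap\tau\cap H|\le i$.
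\end{proof}

The remaining three lemmas bound $Q_{j}(g)$ for an integer-valued function $g$. In them we write $N=N_{j}$ and $\gamma=\gamma_{j}$. Two of them assume that
\begin{equation}
e(B)\ge\ell(|B|)\quad\textnormal{for all $B\subseteq\Sn$ with $|B|<N$.} \label{hyp}
\end{equation}

\begin{lm}\label{small}
Assume (\ref{hyp}). If $\|g\|_{1}=o(N)$ and $r=\Sigma g\ge0$, then $Q_{j}(g)\ge\ell(r)$.
\end{lm}

\begin{proof}
Let $B=\{x:g(x)\ge1\}$, and write $g=\one_{B}+b-c$, where $b,c\ge0$ have disjoint supports. Then $\binom{g}{2}\ge b+c$ pointwise, and $e(g)\ge e(B)-\|g\|_{1}\Sigma c$. Also
\[ \ell(r)\le\ell(|B|+\Sigma b)\le\ell(|B|)+\|g\|_{1}\Sigma b. \]
Since $\gamma\ge\|g\|_{1}$, the result follows from (\ref{hyp}).
\end{proof}

Now let $g$ be close to a $j$-coset $S=S_{P}$. Put $B=\{x\in S:g(x)\ge1\}$, and write $g=\one_{B}+b-c$, where $b,c\ge0$ have disjoint supports. Then $\Sigma b+\Sigma c=o(N)$. Pointwise we have $\binom{g}{2}\ge b\one_{S}+\binom{b}{2}+c$. Moreover $e(b-c)\ge-(\Sigma b)(\Sigma c)$. Therefore
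\begin{align}
Q_{j}(g)\ge{}&e(B)+\sum_{x}b(x)\bigl(\deg_{B}(x)+\gamma\one_{S}(x)\bigr)+\gamma\sum_{x}\binom{b(x)}{2}\notag\\
&+\sum_{x}c(x)\bigl(\gamma-\deg_{B}(x)\bigr)-(\Sigma b)(\Sigma c). \label{expand}
\end{align}

\begin{lm}\label{last}
Let $j=t$, and let $g$ be close to $S_{P}$. If every $x$ with $g(x)<0$ contains at least $t-1$ cells of $P$, then $Q_{t}(g)\ge0$.
\end{lm}

\begin{proof}
Here $a_{t}=0$ and $\gamma=d_{t}=(1/\mathrm{e}+o(1))N$. Consider the weights
\[ u(y)=\deg_{B}(y)+\gamma\one_{S}(y)\ \textnormal{ for $b(y)>0$},\qquad v(x)=\gamma-\deg_{B}(x)\ \textnormal{ for $c(x)>0$}. \]
We have $v(x)=\gamma$ if $x\in S$, and $v(x)=\deg_{S\setminus B}(x)$ otherwise. So all the weights are non-negative.

We claim that $u(y)+v(x)\ge N/10$ for all such $x$ and $y$. This is clear if $x$ or $y$ lies in $S$. Otherwise, $u(y)+v(x)$ is at least the number of common neighbours of $x$ and $y$ in $S$. Every $\sigma\in S$ that avoids $(x\cup y)\setminus P$ is a common neighbour. This set has at most two cells in each row and column, so the number of its cells in a uniform $\sigma\in S$ is asymptotically Poisson, with mean at most $2$. The claim follows because $\mathrm{e}^{-2}>1/10$.

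Hence either all $u(y)\ge N/20\ge\Sigma c$, or all $v(x)\ge N/20\ge\Sigma b$. In both cases the right side of (\ref{expand}) is non-negative.
\end{proof}

\begin{lm}\label{middle}
Let $j<t$ and assume (\ref{hyp}). Suppose that $g$ is close to $S_{P}$, and that $r=\Sigma g=(\theta+o(1))N$ for a constant $\theta$ with $0<\theta\le\frac12$. Then $Q_{j}(g)\ge\ell(r)$.
\end{lm}

\begin{proof}
Put $v=t-j\ge1$, so that $\gamma=(\alpha_{v}+o(1))N$. We have $|B|=(\theta+o(1))N$ and $r=|B|+\Sigma b-\Sigma c$. By (\ref{slope}),
\[ \ell(r)=\ell(|B|)+(\Sigma b-\Sigma c)\,\theta\beta_{v}N+o(N)(\Sigma b+\Sigma c). \]
Subtracting this from (\ref{expand}) gives
\begin{align}
Q_{j}(g)-\ell(r)\ge{}&\bigl(e(B)-\ell(|B|)\bigr)+\sum_{x}\left(b(x)w(x)+\gamma\binom{b(x)}{2}\right)\notag\\
&+\sum_{x}c(x)\bigl(\gamma+\theta\beta_{v}N-\deg_{B}(x)-o(N)\bigr), \label{three}
\end{align}
where $w(x)=\deg_{B}(x)+\gamma\one_{S}(x)-\theta\beta_{v}N-o(N)$.

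The first term is non-negative by (\ref{hyp}). The last sum is non-negative too, because $\deg_{B}(x)\le|B|$ and
\[ \theta(1-\beta_{v})\le\tfrac12(\mathrm{e}-1)\alpha_{v}<\alpha_{v}. \]

Call $x$ {\em poor} if $\deg_{B}(x)<(\beta_{t-|x\cap P|}-\frac12\alpha_{v})|B|$. If $x$ is not poor, then $w(x)>0$. For $x\in S$ this follows from the term $\gamma$, and for $x\notin S$ it follows from $\beta_{t-|x\cap P|}\ge\beta_{v}+\alpha_{v}$.

By Lemma \ref{bulk}, the poor vertices with a given value of $|x\cap P|$ do not form a large set. So there are $O(N/n^{2})$ poor vertices. Each contributes at least
\[ -Nb(x)+\gamma\binom{b(x)}{2}\ge-O(N) \]
to the middle sum, which is therefore at least $-O(N^{2}/n^{2})$.

If $e(B)-\ell(|B|)\ge N^{2}/n^{3/2}$, then the right side of (\ref{three}) is positive. If not, Lemma \ref{uniform} shows that there are no poor vertices, and then every term of (\ref{three}) is non-negative.
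\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Suppose that the theorem fails for infinitely many $n$. For each of them, choose a family $A$ with $e(A)<\ell(|A|)$ whose size $m$ is as small as possible. Then $N_{t}<m<n!$. We shall pass to subsequences freely. Thus we may assume that
\[ N_{j}\le m<N_{j-1} \]
for a fixed $j$ with $1\le j\le t$. By the choice of $m$, hypothesis (\ref{hyp}) holds. Put $N=N_{j}$, $k=m/N$ and $u=t-j+1$.

The main step is the following claim.

\medskip\noindent
{\bf Claim.} {\em There is a frame $F$ for $A$, built on a family $\mathcal{P}$ of $j$-patterns, such that $\one_{A}-F$ is close to $S_{P_{0}}$ for some $P_{0}\in\mathcal{P}$.}
\medskip

We consider three cases.

\vskip 0.3cm\noindent
{\bf Case 1.} $j=1$. Take $\mathcal{P}$ to be the family of all single cells, so that $U=\Sn$. The claim is then Proposition \ref{dense}.

\vskip 0.3cm
Before treating the other two cases, we obtain some rough information for $j\ge2$. Let $\{k\}$ be the fractional part of $k$, and put
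\[ \Lambda=\frac{\lfloor k\rfloor+\{k\}^{2}}{k^{2}}\le\frac1k. \]
By Lemma \ref{degree}, (\ref{up}) and (\ref{slope}),
\begin{equation}
\frac{2\ell(m)}{m^{2}}=\beta_{u}-\alpha_{u-1}\Lambda+o(1). \label{lexdensity}
\end{equation}

Apply Lemma \ref{poisson} with $X=B=A$. For independent uniform $\sigma,\tau\in A$, put $Y=|\sigma\cap\tau\cap H|$. At most $|H|^{j+1}N_{j+1}=o(N)$ permutations contain more than $j$ cells of $H$. For a $j$-pattern $P$, let $q_{P}=\Pr(\sigma\cap H=P)$. Then $\Pr(Y\ge j)=\sum q_{P}^{2}+o(1)$, and so
\[ \frac{2e(A)}{m^{2}}\ge\beta_{u}+\alpha_{u}\Pr(Y\le j-2)-\alpha_{u-1}\sum_{P}q_{P}^{2}-o(1). \]
Since $q_{P}\le1/k$ and $\sum q_{P}\le1$, we have $\sum q_{P}^{2}\le\Lambda$. Comparison with (\ref{lexdensity}) now gives
\begin{equation}
\Pr(Y\le j-2)=o(1),\qquad\sum_{P}q_{P}^{2}=\Lambda-o(1). \label{rough}
\end{equation}

\vskip 0.3cm\noindent
{\bf Case 2.} $j\ge2$ and $k\to\kappa+\theta$, where $\kappa\ge1$ is an integer and $0\le\theta<1$.

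Arrange the numbers $kq_{P}$ in non-increasing order, and assume that each coordinate converges. The $i$-th coordinate is at most $k/i$, so the sums of squares converge as well. The limit has entries in $[0,1]$ and sum at most $\kappa+\theta$. By (\ref{rough}), its sum of squares is $\kappa+\theta^{2}$. By strict convexity, it consists of $\kappa$ ones, followed by $\theta$, followed by zeros.

Let $P_{1},\ldots,P_{\kappa}$ be the patterns corresponding to the ones. Let $P_{0}$ be the next pattern if $\theta>0$, and let $P_{0}=P_{1}$ otherwise. By (\ref{rough}), any two of these patterns share at least $j-1$ cells. Hence $F=\sum_{a=1}^{\kappa}\one_{S_{P_{a}}}$ is a frame for $A$.

The disjoint sets $\{\sigma\in A:\sigma\cap H=P_{a}\}$, for $1\le a\le\kappa$, fill their cosets up to $o(N)$ members. All but $o(N)$ of the other members of $A$ lie in $S_{P_{0}}$. So $\one_{A}-F$ is close to $S_{P_{0}}$.

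\vskip 0.3cm\noindent
{\bf Case 3.} $j\ge2$ and $k\to\infty$.

By (\ref{rough}), $\Pr(Y=j-1)\to1$. We can therefore fix a pattern $W\subseteq H$ with $|W|\le j$ such that $|\tau\cap W|=j-1$ with probability $1-o(1)$. We show that a single value of $\tau\cap W$ has probability $1-o(1)$.

If not, then along a subsequence two distinct $(j-1)$-subsets $R,R'$ of $W$ each occur with probability bounded away from zero. Suppose that $\sigma\cap W=R$ and $\tau\cap W=R'$. These permutations share $j-2$ cells of $W$. Apart from an event of probability $o(1)$, $\sigma$ has at most one cell $\omega$ in $H\setminus W$, and $\Pr(R'\cup\{\omega\}\subseteq\tau)\le1/k$. So $\Pr(Y\le j-2)$ is bounded away from zero, contrary to (\ref{rough}).

Thus there is a $(j-1)$-pattern $R$ such that $B=A\cap S_{R}$ has $(1-o(1))m$ members. Put $X=A\setminus S_{R}$. If $X$ is not empty, then $e(B)\ge\ell(|B|)$ by the choice of $m$, and (\ref{slope}) at level $j-1$ gives
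\begin{equation}
e(X,B)\le e(A)-e(B)<\ell(m)-\ell(|B|)\le(\beta_{u}+o(1))\,m|X|. \label{stray}
\end{equation}
Each cell outside $R$ lies in at most $N=o(|B|)$ members of $B$, and each member of $X$ contains at most $j-2$ cells of $R$. Since $\beta_{u+1}>\beta_{u}$, Lemma \ref{bulk} and (\ref{stray}) show that $X$ is not large. Hence $|X|\le N/n^{2}$, and
\[ e(B)\le e(A)\le\ell(|B|)+m|X|=\ell(|B|)+o(N^{2}). \]

Apply Proposition \ref{dense} to $B$ inside $S_{R}$, which is a copy of $\Gamma_{n-j+1,u}$. Let $\mathcal{P}$ consist of the $j$-patterns containing $R$. We obtain an integer combination $F$ of their cosets such that $\one_{B}-F$ is close to one of these cosets. The same is then true of $\one_{A}-F$.

It remains to check that $F$ is a frame for $A$. If $k/n\to0$, we may take its coefficients to be non-negative. Otherwise we may assume that $k/n$ is bounded away from zero. Lemma \ref{uniform} then gives $\deg_{B}(x)\ge(\beta_{u+1}-o(1))m$ for every $x\in X$. In view of (\ref{stray}), $X$ is empty, so $A\subseteq S_{R}=U$. This proves the claim.

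\vskip 0.3cm
Now put $S=S_{P_{0}}$ and $g=\one_{A}-F$. We may assume that $\Sigma g/N\to\theta\in[0,1]$. Recall that $F+\one_{S}$ is also a frame for $A$, with remainder $g-\one_{S}$.

If $\theta=0$, then $\|g\|_{1}=o(N)$. If $\theta=1$, then $\|g-\one_{S}\|_{1}=o(N)$. In either case Lemma \ref{small} applies to this small remainder or to its negative, whichever has a non-negative sum.

Suppose that $0<\theta<1$ and $j=t$. Every $x$ with $g(x)<0$ lies in $U$, and so contains at least $t-1$ cells of $P_{0}$. Lemma \ref{last} gives $Q_{t}(g)\ge0=\ell(\Sigma g)$.

Suppose that $0<\theta<1$ and $j<t$. Lemma \ref{middle} applies to $g$ if $\theta\le\frac12$, and to $\one_{S}-g$ if $\theta>\frac12$.

In every case, the hypotheses of Lemma \ref{frame} hold for $F$ or for $F+\one_{S}$. Hence $e(A)\ge\ell(m)$, contradicting the choice of $A$.
\end{proof}

\section{Some Values of $\ell(m)$}

The constants in Lemma \ref{lex} can be expressed through derangement numbers. Let $a_{0}$ be the degree of $\Gamma_{n,t}$. Count permutations by their fixed points, and split a $(j-1)$-coset into $n-j+1$ disjoint $j$-cosets. This gives
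\[ a_{j}=\sum_{0\le i<t-j}\binom{n-j}{i}D_{n-j-i},\qquad d_{j}=\frac{a_{j-1}-a_{j}}{n-j}. \]
In particular $a_{t}=0$ and $d_{t}=D_{n-t+1}/(n-t)$, so Corollary \ref{first} follows from Theorem \ref{main} and (\ref{up}). For large $n$, the table gives the least number of edges spanned by $m$ vertices.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$m$ & $t=1$ & $t=2$\\
\hline
$(n-2)!+1$ & $0$ & $\frac{1}{n-2}D_{n-1}$\\
$2(n-2)!$ & $0$ & $(n-3)!\,D_{n-1}$\\
$(n-1)!$ & $0$ & $\frac12(n-1)!\,D_{n-1}$\\
$(n-1)!+1$ & $\frac{1}{n-1}D_{n}$ & $\frac12(n-1)!\,D_{n-1}+D_{n-1}+\frac{1}{n-1}D_{n}$\\
$2(n-1)!$ & $(n-2)!\,D_{n}$ & $2(n-1)!\,D_{n-1}+(n-2)!\,D_{n}$\\
\hline
\end{tabular}
\end{center}

\end{document}
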